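# Optimal strong convergence rates for an explicit approximation of monotone stochastic evolution equations beyond subcritical growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jentzen and Pušnik obtained strong convergence rates for the nonlinearities-stopped exponential Euler scheme. Besides monotonicity, coercivity and a polynomial Lipschitz bound, they assumed a growth condition that excludes superquadratic reaction terms. We remove this condition for all gradient drifts, and for arbitrary drifts whose growth is measured in a sufficiently weak norm. We reach the endpoint rate, prove a pathwise uniform version, and show that both are optimal in time and space. We also prove that the growth condition cannot be dropped in general, even for additive noise. The results cover the three-dimensional stochastic Allen–Cahn equation with trace-class multiplicative noise that has no spatial smoothness.

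**Contents.** 1 Introduction · 2 A priori moment bounds in the state space · 3 Strengthened a priori bounds for the solution · 4 Error estimates up to a stopping time · 5 Strong convergence rates for the full discretization · 6 Lower error bounds · 7 Stochastic Allen–Cahn equations

## 1 Introduction

We study explicit approximations of stochastic evolution equations
$$dX_t=[AX_t+F(X_t)]\,dt+B(X_t)\,dW_t,\qquad X_0=\xi,\qquad t\in[0,T],\tag{1}$$
with superlinear coefficients. In finite dimensions the Euler scheme can diverge [10]. Tamed variants converge with order $1/2$ under three hypotheses: monotonicity, coercivity, and a polynomial bound on the local Lipschitz constants [11, 19]. In infinite dimensions these constants depend on a norm that coercivity does not control uniformly in time, and the known rates rest on a fourth hypothesis. Jentzen & Pušnik [12] use the growth condition (G) below. For additive noise, Becker et al. [3] and Wang [21] exploit the pointwise form of the Allen–Cahn drift. For reaction-diffusion equations with multiplicative noise, Liu & Qiao [16], Liu & Shen [17] and Cai & Liu [5] obtain order $1/2$ for implicit or tamed finite element schemes, with a Lipschitz diffusion and $H^1$-valued noise. Liu [15] admits a superlinear diffusion, again with $H^1$-valued noise, and obtains rates for the full scheme in one dimension. Klioba [13] proves pathwise uniform rates up to $1/2$ for the time discretization of [12]. She needs no parabolic smoothing, but assumes coercivity in a stronger space. We ask whether a fourth hypothesis is needed at all.

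Our framework is as follows. Let $H,U$ be separable real Hilbert spaces and $W$ a cylindrical Wiener process on $U$ for a normal filtration $(\mathcal F_t)$. Let $A$ be self-adjoint, with an orthonormal eigenbasis $\mathbb H$ and eigenvalues satisfying $\sup_{e\in\mathbb H}\lambda_e<0$. Let $H_r$ be the associated spaces with norms $\|x\|_r=\|(-A)^rx\|$, and let $\xi$ be $\mathcal F_0$-measurable and $H_{1/2}$-valued. Fix $C,c\ge1$, $\gamma,\mu\in[0,\frac12]$, and $\delta\in[0,\gamma]$ with $\delta<\frac12$. Let $F\colon H_\gamma\to H$ and $B\colon H_\gamma\to\mathrm{HS}(U,H)$ be continuous and satisfy
$$\begin{gathered}\|F(x)\|\le C(1+\|x\|_\gamma)^{c+1},\\ \|F(x)-F(y)\|_{-\mu}+\|B(x)-B(y)\|\le C\|x-y\|_\delta(1+\|x\|_\gamma+\|y\|_\gamma)^c.\end{gathered}\tag{2}$$
For $q\ge2$, *monotonicity* $(\mathrm M_q)$ and *coercivity* $(\mathrm C_q)$ mean that, for some $K>0$ and all $x,y\in H_1$,
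$$\langle x-y,A(x-y)+F(x)-F(y)\rangle+\tfrac{q-1}2\|B(x)-B(y)\|^2\le K\|x-y\|^2-\tfrac1K\|x-y\|_\mu^2,\tag{M$_q$}$$
$$\langle x,F(x)\rangle+\tfrac{q-1}2\|B(x)\|^2\le K(1+\|x\|^2),\qquad \mathbb E\|\xi\|_{1/2}^q<\infty.\tag{C$_q$}$$
Fix $\theta\in(0,\frac12]$. For $N\in\mathbb N$ put $h=T/N$ and $\underline s=h\lfloor s/h\rfloor$. Let $P$ be the orthogonal projection onto the closed span of a set $I\subseteq\mathbb H$, and let $R$ be a linear contraction on $U$. The scheme of [12] is
$$\begin{gathered}Y_t=e^{tA}P\xi+\int_0^te^{(t-\underline s)A}\chi_sP\big(F(Y_{\underline s})\,ds+B(Y_{\underline s})R\,dW_s\big),\\ \chi_s=\mathbf 1_{\{\|PF(Y_{\underline s})\|+\|PB(Y_{\underline s})\|\le h^{-\theta}\}}.\end{gathered}\tag{3}$$
Fix $\nu\in[0,\frac12-\delta)$, $\eta\in[0,\frac12)$ and $\kappa>0$. With $\sup\emptyset=0$, the discretization parameters are
$$\varepsilon=h+\sup_{e\in\mathbb H\setminus I}|\lambda_e|^{-1},\qquad \varrho=\sup_{v\in H_{1/2}}\frac{\|(-A)^{-\nu}B(v)(1-R)\|}{(1+\|v\|_\eta)^\kappa}.$$
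As in [12], we assume that (1) has a solution $X$.

Theorem 7.6 of [12] treats $\mu=0$, $\gamma<\frac12$ and $\theta\le\frac14$, under the additional condition
$$\|F(x)\|_{-\alpha}+\|(-A)^{-\beta}B(x)\|\le C(1+\|x\|^a)\tag{G}$$
for some $a\ge1$, $\alpha\in[0,1-\gamma)$ and $\beta\in[0,\frac12-\gamma)$. It bounds $\sup_t\|X_t-Y_t\|_{L^p}$ by a multiple of $\varepsilon^{\eta-\delta}+\varrho$, where $\eta<\frac12$. The following is a special case of our main result, Theorem 5.2.

**Theorem 1.1.** *Let $(\mathrm M_q)$ and $(\mathrm C_q)$ hold for all $q$, and let $\|B(x)\|\le C(1+\|x\|)^c$. Suppose that $F$ is a gradient or that $\gamma<\frac15$. Then for each $p\ge2$ there is $K$, independent of $N,I,R$, such that*
$$\sup_{t\le T}\|X_t-Y_t\|_{L^p}\le K\big(\varepsilon^{1/2-\delta}+\varrho\big),\tag{4}$$
$$\Big\|\sup_{t\le T}\|X_t-Y_t\|\Big\|_{L^p}\le K\Big(\varepsilon^{1/2-\delta}+\varrho+\sqrt{\varepsilon\log(2+1/\varepsilon)}\Big).\tag{5}$$

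Theorem 5.2 also allows superlinear noise that is not controlled by the norm of $H$. In addition, it gives (4) under the hypotheses of [12] when $\xi$ is $H_{1/2}$-valued. Proposition 6.1 shows that its terms $\varepsilon^{1/2-\delta}$ and $\sqrt{\varepsilon\log(2+1/\varepsilon)}$ cannot be improved.

One would like Theorem 1.1 to hold for all $F$ and all $\gamma$, as in finite dimensions. This is false.

**Theorem 1.2.** *Let $\gamma\in(\frac13,\frac12)$ and $\iota>0$. Let $A$ be the Dirichlet Laplacian on $(0,\pi)$, and let $T=1$, $\xi=0$, $\delta=\mu=0$. There are $F$ and a constant $B$ satisfying (2) for some $C,c$, and $(\mathrm M_q)$, $(\mathrm C_q)$ for all $q$, with the following properties. Equation (1) has a solution with continuous paths in $H_\gamma$, and for all $\theta\in(0,\frac12]$ and $p\ge2$,*
$$\limsup_{N\to\infty}\;N^{\theta(1/2+1/p)+\iota}\,\inf_{I,R}\,\sup_{t\le1}\|X_t-Y_t\|_{L^p}=\infty.$$

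For $\theta\le\frac14$ the order is thus at most $\frac14+\iota$. We do not settle the case of general drifts with $\gamma\in[\frac15,\frac13]$, and we make no claim about the optimality of $\varrho$.

Section 2 contains the moment bounds in $H$. Section 3 proves regularity of $X$ without (G). For gradient drifts we apply Itô's formula to a Moreau envelope of the energy whose parameter shrinks linearly in time. The Itô correction then diverges only logarithmically. Envelopes with a fixed parameter are a standard tool for SPDEs (e.g. [2]), and [1, Theorem 4.3.2] is a deterministic relative of our estimate. Section 4 estimates the error by means of the semilinear integrated counterpart of the scheme used in [12] and the perturbation argument of [9]. Section 5 transfers the regularity of $X$ to $Y$ by a stopping argument in the spirit of [8]. Section 6 proves the lower bounds. Section 7 treats Allen–Cahn equations in dimensions up to three.

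### 1.1 Notation

The symbol $\|\cdot\|$ denotes the norm of $H$ or the Hilbert–Schmidt norm, and $\|\cdot\|_{\rm op}$ is the operator norm. We write $\|Z\|_{L^q}=(\mathbb E\|Z\|^q)^{1/q}$ and $\|Z\|_{q,r}=(\mathbb E\|Z\|_r^q)^{1/q}$. For $\ell>0$, $\Pi_\ell$ projects onto the eigenvectors with $|\lambda_e|\le1/\ell$. Constants in $\lesssim$ do not depend on $N,I,R,\ell$ or on time. We call $F$ a gradient if there is $\Psi\colon H_{1/2}\to\mathbb R$ with $\frac d{dt}\Psi(x+ty)|_{t=0}=-\langle F(x),y\rangle$ for all $x,y\in H_{1/2}$.

### 1.2 Setting

The framework of the second paragraph of the introduction is in force throughout. A *solution* is an adapted process with continuous paths in $H$ that lies in $H_\gamma$ for almost every $t$, satisfies $\int_0^T(\|F(X_t)\|^2+\|B(X_t)\|^2)\,dt<\infty$ almost surely, and solves (1) in the mild sense. This includes the solutions considered in [12].

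A process $e^{tA}\xi+\int_0^te^{(t-s)A}(f_s\,ds+b_s\,dW_s)$ with pathwise square integrable $f,b$ has paths in $L^2(0,T;H_{1/2})$, and Itô's formula holds for its squared norm [14, Section 4.2]. By continuity, $(\mathrm M_q)$ and $(\mathrm C_q)$ extend to $x,y\in H_{1/2}$. We remove local martingales by localization and Fatou's lemma without further comment.

## 2 A priori moment bounds in the state space

This section provides a maximal inequality and the bounds that follow from coercivity alone. We use Zakai's inequality [22], a consequence of Itô's formula and Hölder's inequality. For $z\in H$ and $r\ge2$ it reads
$$\Big\|z+\int_0^tg_s\,dW_s\Big\|_{L^r}^2\le\|z\|^2+(r-1)\int_0^t\|g_s\|_{L^r}^2\,ds.\tag{6}$$

**Lemma 2.1.** *Let $D$ be a function of $A$, let $r>4$, and let $g$ be progressive. Put*
$$k^2=r\int_0^Tu^{-4/r}\|De^{uA}\|_{\rm op}^2\,du,\qquad Z^*=\sup_{t\le T}\Big\|\int_0^tDe^{(t-s)A}g_s\,dW_s\Big\|.$$
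*Then, with $C_T$ depending only on $T$, and for $2\le p\le r/2$,*
$$\|Z^*\|_{L^r}\le C_Tk\sup_s\|g_s\|_{L^r},\qquad \|Z^*\|_{L^p}\le2C_Tk\,\Big\|\sup_s\|g_s\|\Big\|_{L^p}.$$

*Proof.* By the factorization formula [6] with exponent $2/r$, the integral equals
$$\frac{\sin(2\pi/r)}\pi\int_0^t(t-s)^{2/r-1}e^{(t-s)A}z_s\,ds,\qquad z_s=\int_0^s(s-u)^{-2/r}De^{(s-u)A}g_u\,dW_u.$$
The norm of $u^{2/r-1}$ in $L^{r/(r-1)}(0,T)$ is at most $rT^{1/r}$. Hence $Z^*\le2T^{1/r}\|z\|_{L^r(0,T;H)}$, and (6) gives the first bound.

The second follows by Lenglart's argument. Put $g^*=\sup_s\|g_s\|$ and apply the first bound to $g\mathbf 1_{\{\|g\|\le x\}}$. This yields
$$\mathbb P(Z^*>C_Tkx)\le\mathbb P(g^*>x)+x^{-r}\,\mathbb E(g^*\wedge x)^r.$$
The integral of the right side against $px^{p-1}dx$ is at most $3\,\mathbb E(g^*)^p$. ∎

The next lemma extends [12, Lemma 2.2] to $\theta\le\frac12$ and to suprema.

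**Lemma 2.2.** *Let $(\mathrm C_q)$ hold. Then $\|X_t\|_{L^q}+\|Y_{\underline t}\|_{L^q}\lesssim1$, and $\|\sup_t(\|X_t\|+\|Y_t\|)\|_{L^r}\lesssim1$ for $2\le r<q$.*

*Proof.* By Itô's formula, $e^{-K't}(1+\|X_t\|^2)^{q/2}$ is a supermartingale for large $K'$. Together with the weak maximal inequality, this proves the claims for $X$.

Put $\hat Y_0=P\xi$ and
$$\hat Y_{n+1}=Y_{nh}+\chi_{nh}P\Big(hF(Y_{nh})+\int_{nh}^{(n+1)h}B(Y_{nh})R\,dW\Big).$$
Then $\|Y_{nh}\|\le\|\hat Y_n\|$. Apply (6) conditionally to $(1,\hat Y_{n+1})\in\mathbb R\times H$. Since $Y_{nh}\in PH$ and $\theta\le\frac12$,
$$\mathbb E\big[(1+\|\hat Y_{n+1}\|^2)^{q/2}\,\big|\,\mathcal F_{nh}\big]^{2/q}\le(1+2Kh)(1+\|Y_{nh}\|^2)+h^{2-2\theta}\le e^{K'h}(1+\|\hat Y_n\|^2).$$
The same supermartingale argument bounds $\hat Y_n$ in $L^q$ and $\max_n\|\hat Y_n\|$ in $L^r$. Finally, $\|Y_t\|\le h^{1-\theta}+\mathbb E[\max_n\|\hat Y_n\|\,|\,\mathcal F_t]$, and Doob's inequality applies. ∎

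## 3 Strengthened a priori bounds for the solution

We give two ways to obtain, without (G), the property
$$\sup_{t\le T}\|X_t\|_{q,r}<\infty\quad\text{for all }q<\infty\text{ and all }r\in[0,\gamma]\cap[0,\tfrac12).\tag{Reg}$$
Both estimate high frequencies. If $\|(1-\Pi_\ell)X_t\|_{L^q}\lesssim\ell^{s}$ for small $\ell$, then Lemma 2.2 and summation over dyadic $\ell$ give $\sup_t\|X_t\|_{q,r}<\infty$ for every $r<s$.

### 3.1 Setting

Let $(\mathrm M_2)$ hold, and let $(\mathrm C_q)$ hold for all $q$. An *energy* is a convex function $\mathcal E=\frac12\|\cdot\|_{1/2}^2+\Phi$ on $H_{1/2}$ such that $\Phi$ has an $H$-valued Gateaux gradient and, for some $K_0$,
$$\tfrac14\|y\|_{1/2}^2\le\mathcal E(y)\le K_0(1+\|y\|_{1/2})^{K_0}\qquad(y\in H_{1/2}),$$
$$\langle\nabla\mathcal E(y),Ay+F(y)\rangle\le K_0(1+\mathcal E(y))-K_0^{-1}\|\nabla\mathcal E(y)\|^2\qquad(y\in H_1).\tag{7}$$
Here $\nabla\mathcal E=-A+\nabla\Phi$. We consider two conditions on the noise.

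- **(B1)** $\|B(x)\|\le K(1+\|x\|)^K$ for some $K$.
- **(B2)** $(\mathrm M_q)$ holds for all $q$, and for each $\iota>0$ there is $K$ with $\|B(y)\|^2\le\iota\,\mathcal E(y)+K(1+\|y\|)^K$ on $H_{1/2}$.

### 3.2 Drifts that admit an energy

**Lemma 3.1.** *In the setting of Section 3.1, every gradient $F$ admits an energy.*

*Proof.* Take $\Phi(y)=\Psi(y)-\Psi(0)+K'(1+\|y\|^2)$ with $K'$ large. Convexity of $\mathcal E$ follows from $(\mathrm M_2)$, and the upper bound follows from (2).

For the lower bound, split $\Psi(y)-\Psi(0)=-\int_0^1\langle F(ty),y\rangle\,dt$ at $t=(1+\|y\|_{1/2})^{-1}$. Using (2) on the first part and $(\mathrm C_2)$ on the second, we get
$$\Psi(0)-\Psi(y)\lesssim1+\|y\|^2+\log(1+\|y\|_{1/2}).$$
This gives the lower bound for large $K'$. Finally, $Ay+F(y)=-\nabla\mathcal E(y)+2K'y$, so (7) follows from Young's inequality. ∎

**Proposition 3.2.** *In the setting of Section 3.1, let $\mathcal E$ be an energy and let (B1) or (B2) hold. Then $\sup_t\|X_t\|_{q,r}<\infty$ for all $q<\infty$ and $r<\frac12$. If $X$ solves (1) only up to a stopping time $\sigma$, the same bound holds for $\mathbf 1_{\{t\le\sigma\}}X_t$, uniformly in $\sigma$.*

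*Proof.* Fix $q\ge2$ and $\iota>0$. Either noise condition provides $K_1$ such that, on $H_{1/2}$,
$$\langle x-y,A(x-y)+F(x)-F(y)\rangle+q\|B(x)\|^2\le\iota\,\mathcal E(y)+K_1(1+\|x\|+\|y\|)^{K_1}.\tag{8}$$
Under (B2) this uses $(\mathrm M_{4q+1})$ and $\|B(x)\|^2\le2\|B(x)-B(y)\|^2+2\|B(y)\|^2$.

Extended by $+\infty$, the function $\mathcal E$ is convex and lower semicontinuous on $H$. Let
$$\mathcal E_\ell(x)=\min_y\Big\{\mathcal E(y)+\frac{\|x-y\|^2}{2\ell}\Big\},$$
let $J_\ell x$ be the minimizer, and put $v=(x-J_\ell x)/\ell$. We use the following standard facts [1, 4]. The map $J_\ell$ is a contraction of $H$, the function $\mathcal E_\ell(x)$ is $C^1$ in $(\ell,x)$, and
$$\partial_\ell\mathcal E_\ell(x)=-\tfrac12\|v\|^2,\qquad \mathcal E_\ell(x+z)\le\mathcal E_\ell(x)+\langle v,z\rangle+\frac{\|z\|^2}{2\ell}.\tag{9}$$
The Euler–Lagrange equation shows that $J_\ell x\in H_1$ and $v=\nabla\mathcal E(J_\ell x)$. Comparison with $y=0$ shows that $\|J_\ell x\|\lesssim1+\|x\|$ for bounded $\ell$.

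Fix $t\le T$ and $\ell_0\in(0,1]$. For $s\le t$ set
$$\ell=\ell_0+\frac{2(t-s)}{K_0},\qquad V_s=1+\mathcal E_\ell(X_s),\qquad y_s=J_\ell X_s,\qquad v_s=\frac{X_s-y_s}\ell.$$
We claim that
$$dV\le\Big[\frac{\|v\|^2}{K_0}+\langle v,AX+F(X)\rangle+\frac{\|B(X)\|^2}{2\ell}\Big]ds+\langle v,B(X)\,dW\rangle.\tag{10}$$
For the $H$-valued Itô process $X^n=\Pi_{1/n}X$, the corresponding inequality follows by summing (9) over partitions of vanishing mesh. Pathwise, $X^n\to X$ in $C([0,t];H)\cap L^2(0,t;H_{1/2})$. Also $J_\ell X^n\to y$ uniformly in $H$ while staying bounded in $H_{1/2}$, hence weakly in $L^2(0,t;H_{1/2})$. So every term passes to the limit, which proves (10).

Now write
$$\langle v,AX+F(X)\rangle=\langle\nabla\mathcal E(y),Ay+F(y)\rangle+\ell^{-1}\langle X-y,A(X-y)+F(X)-F(y)\rangle.$$
By (7), the first summand cancels the term $\|v\|^2/K_0$ in (10). Since $\|v\|^2\le2V/\ell$, the second-order term in Itô's formula for $V^q$ is at most $q(q-1)V^{q-1}\|B(X)\|^2/\ell$. Hence (8) and Young's inequality give
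$$dV^q\le\Big[\Big(qK_0+\frac{2q\iota}\ell\Big)V^q+\frac{K_2}\ell(1+\|X\|)^{qK_1}\Big]ds+dM,$$
where $M$ is a local martingale.

We have $V_0\le1+\mathcal E(\xi)$ and $\int_0^t\ell^{-1}ds\le\frac{K_0}2\log(1/\ell_0)+O(1)$. Gronwall's lemma and Lemma 2.2 therefore yield
$$\mathbb EV_t^q\lesssim(1+\log(1/\ell_0))\,\ell_0^{-qK_0\iota}.$$
At $s=t$ we have $\ell=\ell_0$, so
$$\|(1-\Pi_{\ell_0})X_t\|^2\le2\|X_t-y_t\|^2+2\ell_0\|y_t\|_{1/2}^2\le8\ell_0V_t.$$
Since $\iota$ is arbitrary and $K_0$ does not depend on it, the first claim follows. For the second, stop all processes at $\sigma$. ∎

### 3.3 Arbitrary monotone drifts

**Proposition 3.3.** *In the setting of Section 3.1, let (B1) hold and let $\gamma\le\frac14$. Then $\sup_t\|X_t\|_{q,r}<\infty$ for all $q<\infty$ and $r<\frac15$.*

*Proof.* Let $K$ be admissible in $(\mathrm M_2)$ and $(\mathrm C_2)$, and let $\ell\le1$ be small.

*Step 1: dissipation.* Put
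$$\mathcal D(x)=\|x\|_{1/2}^2-\langle x,F(x)\rangle+(K+1)(1+\|x\|^2)\ \ge\ 1+\|x\|^2+\|x\|_{1/2}^2,$$
and write $\mathcal D_u=\mathcal D(X_u)$. Itô's formula for $\|X\|^2$, (B1) and Lemma 2.2 give, for every $q$,
$$\Big\|\int_s^t\mathcal D_u\,du\Big\|_{L^q}\lesssim\|X_t-X_s\|_{L^{2q}}+(t-s)^{1/2}\lesssim1.\tag{11}$$
Let $w\in\Pi_\ell H$ have norm $\min\{\ell^\gamma,(\ell\mathcal D(x))^{1/2}\}$. Then $\|w\|_\gamma\le1$ and $\|w\|_{1/2}^2\le\mathcal D(x)$. By $(\mathrm M_2)$ and (2),
$$-\langle w,Ax+F(x)\rangle\le\mathcal D(x)+\langle x-w,Aw+F(w)\rangle+K\|x-w\|^2\lesssim\mathcal D(x).$$
Thus $\|\Pi_\ell(Ax+F(x))\|\lesssim\ell^{-\gamma}\mathcal D(x)+\ell^{-1/2}\mathcal D(x)^{1/2}$. Splitting $X$ by $\Pi_\ell$, we obtain for almost every $s$
$$\|X_{s+\ell}-X_s\|\lesssim\ell^{1/2}\big(\mathcal D_s^{1/2}+\mathcal D_{s+\ell}^{1/2}\big)+\int_s^{s+\ell}\big(\ell^{-\gamma}\mathcal D_u+\ell^{-1/2}\mathcal D_u^{1/2}\big)du+\Big\|\int_s^{s+\ell}B(X)\,dW\Big\|.\tag{12}$$

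*Step 2: comparison with the deterministic flow.* The map $1+K-A-F\colon H_{1/2}\to H_{-1/2}$ is continuous, monotone and coercive. It is onto by the Browder–Minty theorem, so $K-A-F$ with domain $H_1$ is maximal monotone in $H$. By [4, Chapter III], the equation $u'=Au+F(u)$ generates a semigroup $\mathcal S_t$ on $H$ with Lipschitz constants $e^{Kt}$. Its orbits from $H_1$ are Lipschitz strong solutions, and by $(\mathrm C_2)$ they are bounded in $H_{1/2}$.

Apply Itô's formula and $(\mathrm M_2)$ to $X_t-\mathcal S_{t-s}\Pi_{1/n}X_s$ and let $n\to\infty$. This gives $\|X_t-\mathcal S_{t-s}X_s\|_{L^q}\lesssim(t-s)^{1/2}$. Hence, for $s\le t\le T-\ell$,
$$\|X_{t+\ell}-X_t\|\le e^{KT}\|X_{s+\ell}-X_s\|+\Xi_s,\qquad\|\Xi_s\|_{L^q}\lesssim(t-s)^{1/2}.\tag{13}$$

*Step 3: regularity in time.* If $t\ge\sqrt\ell$, average (13) over $s\in[t-\sqrt\ell,t]$. By (11), (12) and the Cauchy–Schwarz inequality,
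$$\|X_{t+\ell}-X_t\|_{L^q}\lesssim\ell^{1/4}+\ell^{1/2-\gamma}\lesssim\ell^{1/4}.\tag{14}$$
If $t<\sqrt\ell$, take $s=0$ in (13). The drift of $\|X-\xi\|^2$ is at most
$$2K\|X-\xi\|^2+2\langle X-\xi,A\xi+F(\xi)\rangle+\|B(X)\|^2.$$
By (11), its integral over $[0,\ell]$ is $O(\ell^{1/2})$ in every $L^q$, as is the martingale part. So (14) holds in this case too.

*Step 4: regularity in space.* Let $J\subseteq[0,T]$ be an interval of length $\ell^{4/5}$ containing $t$. Average the inequality $\|(1-\Pi_\ell)X_t\|\le\|X_t-X_s\|+(\ell\mathcal D_s)^{1/2}$ over $s\in J$. By (11) and (14),
$$\|(1-\Pi_\ell)X_t\|_{L^q}\lesssim|J|^{1/4}+\ell^{1/2}|J|^{-3/8}=2\ell^{1/5}.\qquad∎$$

## 4 Error estimates up to a stopping time

Here we treat the time, space and noise errors together, assuming moment bounds up to a stopping time.

### 4.1 Setting

Let $p\ge2$ and $\mathbb E\|\xi\|_{1/2}^{2p}<\infty$. Let $\tau$ be a stopping time with values in $\{0,h,\dots,T,\infty\}$. Put $f_s=\mathbf 1_{\{s<\tau\}}F(Y_{\underline s})$ and $b_s=\mathbf 1_{\{s<\tau\}}B(Y_{\underline s})$, and define
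$$Z_t=e^{tA}P\xi+\int_0^te^{(t-\underline s)A}\chi_sP(f_s\,ds+b_sR\,dW_s),\qquad\bar Z_t=e^{tA}\xi+\int_0^te^{(t-s)A}(f_s\,ds+b_s\,dW_s).$$
Then $Z_t=Y_t$ for $t\le\tau$. Write $\mathcal R=\varepsilon^{1/2-\delta}+\varrho$. We assume that, for $s<T$,
$$\begin{gathered}\mathbb E\Big(\int_0^T\|f_u\|^2du\Big)^p+\|b_s\|_{L^{2p}}+\mathbb E\int_0^T(\|Z_{\underline u}\|_\gamma+\|\bar Z_u\|_\gamma)^{2pc}du\lesssim1,\\ \big\|(1-\chi_s)(\|f_s\|+\|b_s\|)\big\|_{L^{2p}}\lesssim h^{1/2},\qquad\|(-A)^{-\nu}b_s(1-R)\|_{L^{2p}}\lesssim\varrho.\end{gathered}\tag{15}$$

### 4.2 The scheme and its integrated counterpart

**Lemma 4.1.** *In the setting of Section 4.1, $\|\bar Z_t-Z_{t'}\|_{2p,\delta}\lesssim\mathcal R$ for $t'\in\{t,\underline t\}$.*

*Proof.* With $G_s=e^{(t-s)A}-\mathbf 1_{\{s<t'\}}e^{(t'-\underline s)A}P$ we have
$$\begin{aligned}\bar Z_t-Z_{t'}={}&(e^{tA}-e^{t'A}P)\xi+\int_0^tG_s(f_s\,ds+b_s\,dW_s)\\&+\int_0^{t'}e^{(t'-\underline s)A}P\big[(1-\chi_s)(f_s\,ds+b_s\,dW_s)+\chi_sb_s(1-R)\,dW_s\big].\end{aligned}\tag{16}$$
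The first term has $H_\delta$-norm $\lesssim\varepsilon^{1/2-\delta}\|\xi\|_{1/2}$.

Put $u=t-s$. If $s<t'$, then $u'=t'-\underline s$ satisfies $u'\ge u/2$ and $|u-u'|\le h$. The eigenvalues of $G_s$ are then bounded in modulus by $\min\{1,\varepsilon|\lambda_e|\}e^{\lambda_eu/2}$. If $s\ge t'$, then $u\le h$. In both cases
$$\|(-A)^\delta G_s\|_{\rm op}\lesssim u^{-\delta}\min\{1,\varepsilon/u\}.$$
This kernel has $L^2$-norm $\lesssim\varepsilon^{1/2-\delta}$. The Cauchy–Schwarz inequality, (6) and (15) now bound the second term.

The kernels $(t'-s)^{-\delta}$ and $(t'-s)^{-\delta-\nu}$ are square integrable. So (6) and (15) bound the third term by a multiple of $h^{1/2}+\varrho$. ∎

### 4.3 The integrated counterpart and the solution

**Lemma 4.2.** *In the setting of Section 4.1, let $(\mathrm M_{p_0})$ hold for some $p_0>p$. Then $\|X_\sigma-\bar Z_\sigma\|_{L^p}\lesssim\mathcal R$, uniformly over stopping times $\sigma\le\tau\wedge T$.*

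*Proof.* Put $E=X-\bar Z$ and
$$\Delta_s=\|F(\bar Z_s)-F(Z_{\underline s})\|_{-\mu}+\|B(\bar Z_s)-B(Z_{\underline s})\|.$$
By (2), (15) and Lemma 4.1, $\mathbb E\int_0^T\Delta_s^p\,ds\lesssim\mathcal R^p$. Before $\tau$, the drift of $\|E\|^p$ is at most
$$p\|E\|^{p-2}\Big[\langle E,AE+F(X)-f\rangle+\tfrac{p-1}2\|B(X)-b\|^2\Big].$$
Young's inequality gives
$$\langle E,F(\bar Z)-f\rangle\le K^{-1}\|E\|_\mu^2+K\Delta^2,$$
$$(p-1)\|B(X)-b\|^2\le(p_0-1)\|B(X)-B(\bar Z)\|^2+K'\Delta^2.$$
By $(\mathrm M_{p_0})$, the drift is therefore at most $K''(\|E\|^p+\Delta^p)$. Since $E_0=0$, evaluating $e^{-K''t}\|E_t\|^p$ at $\sigma$ proves the claim. ∎

## 5 Strong convergence rates for the full discretization

We now show that regularity of the exact solution is enough for the optimal rate. The first lemma handles the endpoint $\gamma=\frac12$.

**Lemma 5.1.** *There is $\zeta\in[0,\gamma]\cap[0,\frac12)$ such that $\|F(x)\|_{-1/4}+\|B(x)\|\lesssim(1+\|x\|_\zeta)^{c+1}$ on $H_\gamma$.*

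*Proof.* If $\gamma<\frac12$, take $\zeta=\gamma$. Otherwise let $\zeta\in(\delta,\frac12)$ and $x_j=\Pi_{2^{-j}}x$ for $j\ge0$. Then
$$\|x_j\|_{1/2}\le2^{j(1/2-\zeta)}\|x\|_\zeta,\qquad\|x_{j+1}-x_j\|_\delta\le2^{j(\delta-\zeta)}\|x\|_\zeta.$$
By (2) and $\|z\|_{-1/4}^2\lesssim\|z\|\,\|z\|_{-\mu}$,
$$\|F(x_{j+1})-F(x_j)\|_{-1/4}+\|B(x_{j+1})-B(x_j)\|\lesssim2^{j[(\delta-\zeta)/2+(c+1)(1/2-\zeta)]}(1+\|x\|_\zeta)^{c+1}.$$
This is summable in $j$ when $\zeta$ is close to $\frac12$. Since $x_j\to x$ in $H_\gamma$, the claim follows. ∎

**Theorem 5.2.** *In the setting of Section 1.2, let $p\ge2$ and let $(\mathrm M_{p_0})$ hold for some $p_0>p$.*

1. *If (G) holds and $(\mathrm C_q)$ holds for $q=2a(c+1)p\max\{\kappa,1/\theta\}$, then (4) holds.*
2. *If $(\mathrm C_q)$ holds for all $q$ and $X$ satisfies (Reg), then (4) and (5) hold.*
3. *If $(\mathrm C_q)$ holds for all $q$, then each of the following implies (Reg):*
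   - *an energy exists, and (B1) or (B2) holds;*
   - *$\gamma<\frac15$ and (B1) holds;*
   - *(G) holds.*

*Proof.* *Part 1.* Take $\tau=\infty$ and $m=2p\max\{\kappa,1/\theta\}$. By Lemma 2.2 and (G), the processes $(-A)^{-\alpha}f_s$ and $(-A)^{-\beta}b_s$ are bounded in $L^{(c+1)m}$. Since $\gamma+\alpha<1$ and $\gamma+\beta<\frac12$, the mild formulas and (6) bound $Z_t$ and $\bar Z_t$ in $L^{(c+1)m}(\mathbb P;H_\gamma)$.

By (2), $f_s$ and $b_s$ are then bounded in $L^m$, and therefore $\|Z_t\|_{m,\eta}\lesssim1$. Moreover,
$$1-\chi_s\le h^{1/2}(\|f_s\|+\|b_s\|)^{1/(2\theta)},\qquad 2p+p/\theta\le m.$$
These bounds give (15), and Lemmas 4.1 and 4.2 give (4).

*Part 3.* The first two cases are Propositions 3.2 and 3.3. The third follows from the mild formula, as in Part 1.

*Part 2.* Take $\zeta$ from Lemma 5.1. Let $\tau$ be the first grid point at which $\|X_t-Y_t\|_\zeta>1$, with $\tau=\infty$ if there is none.

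*Step 1: moments before $\tau$.* For $s<\tau$ we have $\|Y_{\underline s}\|_\zeta\le1+\|X_{\underline s}\|_\zeta$. By (Reg) and Lemma 5.1, $\|f_s\|_{-1/4}$ and $\|b_s\|$ are bounded in every $L^q$. So are $\|F(X_s)\|_{-1/4}$ and $\|B(X_s)\|$, for almost every $s$. Hölder's inequality and Lemma 2.1 with $D=(-A)^r$ give
$$\Big\|\sup_t(\|X_t\|_r+\|Z_t\|_r)\Big\|_{L^q}\lesssim1\qquad(q<\infty,\ r<\tfrac12).\tag{17}$$
In particular, $\sup_s\|b_s\|$ is bounded in every $L^q$. We also claim that
$$\mathbb E\int_0^T\big(\|\bar Z_t\|_{1/2}^q+\|Z_{\underline t}\|_{1/2}^q\big)\,dt\lesssim1\qquad(2<q<\infty).\tag{18}$$
The drift integrals have the integrable kernel $u^{-3/4}$. For the stochastic integrals we use the usual maximal regularity argument. Recall that $\underline t-\underline s\ge(t-s)/2$ for $s<\underline t$. By the Burkholder–Davis–Gundy inequality, their contribution is at most a multiple of $\mathbb E\int_0^T\Theta_t^{q/2}dt$, where
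$$\Theta_t=\int_0^t\sum_{e\in\mathbb H}|\lambda_e|e^{\lambda_e(t-s)}\|b_s^*e\|_U^2\,ds.$$
For $\phi\ge0$ we have $\int\phi\,\Theta\,dt\le\int\phi^*(s)\|b_s\|^2ds$, where $\phi^*$ is the one-sided Hardy–Littlewood maximal function. Duality gives $\int\Theta^{q/2}dt\lesssim\int\|b_s\|^qds$, which proves (18).

By (2) and (18), $\mathbb E\int_0^T\|f_s\|^qds\lesssim1$. Since $f$ is constant on grid intervals, $\mathbb E\|f_s\|^q\lesssim1/h$. For $r<q$ it follows that
$$\mathbb E\big[(1-\chi_s)(\|f_s\|+\|b_s\|)^r\big]\lesssim h^{\theta(q-r)-1}.$$
Taking $q$ large, and using (17) and (18), we obtain (15) with any exponent in place of $p$.

*Step 2: the error before $\tau$.* Fix $p<p_4<p_3<p_2<p_1<p_0$. Lemma 4.2 with exponent $p_1$, applied to hitting times, gives a weak $L^{p_1}$ bound for $\sup_{t\le\tau\wedge T}\|X_t-\bar Z_t\|$. Hence this supremum is $\lesssim\mathcal R$ in $L^{p_2}$.

Now take $t'=t$ in (16). The initial term and the $ds$-integrals are estimated pathwise, uniformly in $t$, by the Cauchy–Schwarz inequality. The stochastic integrals containing $1-\chi$ and $1-R$ are estimated by the first bound of Lemma 2.1, with a large fixed $r$ and with $D=1$ and $D=(-A)^\nu$ respectively. All these terms contribute $\lesssim\mathcal R$.

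For the remaining integral, write
$$G_s=De^{(t-s)A}\Gamma_s,\qquad D=\min\{1,-\varepsilon A\},\qquad\Gamma_s=D^{-1}\big(1-e^{(s-\underline s)A}P\big).$$
Then $\|\Gamma_s\|_{\rm op}\le1$ and $\|De^{uA}\|_{\rm op}\le\min\{1,\varepsilon/u\}$. Apply the second bound of Lemma 2.1 with $r=4p_2+\log(2+1/\varepsilon)$. For this choice $k^2\lesssim r\varepsilon^{1-4/r}\lesssim r\varepsilon$. Consequently $S=\sup_{t\le\tau\wedge T}\|X_t-Y_t\|$ satisfies
$$\|S\|_{L^{p_2}}\lesssim\mathcal R_*:=\mathcal R+\sqrt{\varepsilon\log(2+1/\varepsilon)}.\tag{19}$$

*Step 3: removing $\tau$.* Fix $r\in(\zeta,\frac12)$. On $\{\tau\le T\}$, interpolation between $H$ and $H_r$ gives
$$1\le S\,\sup_t\|X_t-Z_t\|_r^{\zeta/(r-\zeta)}.$$
By (17), (19) and Hölder's inequality, $\mathbb P(\tau\le T)\lesssim\mathcal R_*^{p_3}$. Lemma 2.2 then gives
$$\Big\|\mathbf 1_{\{\tau\le T\}}\sup_t\|X_t-Y_t\|\Big\|_{L^p}\lesssim\mathbb P(\tau\le T)^{1/p_4}\lesssim\min\{1,\mathcal R_*\}^{p_3/p_4}\lesssim\mathcal R.$$
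The last step holds because $p_3/p_4>1$. On $\{\tau=\infty\}$, we use (19) to obtain (5), and Lemmas 4.1 and 4.2 to obtain (4). ∎

Theorem 1.1 follows from Theorem 5.2 and Lemma 3.1.

## 6 Lower error bounds

We first show that the rates in Theorem 5.2 are sharp, and then prove Theorem 1.2.

### 6.1 Setting

Let $H=U=L^2(0,\pi)$, and let $A$ be the Dirichlet Laplacian, with $Ae_n=-n^2e_n$. Let $T=1$, $\xi=0$ and $\mu=0$.

### 6.2 Sharpness of the rates

**Proposition 6.1.** *Let $\gamma=\delta\in[0,\frac12)$, and let $\omega$ be a positive function with $\omega(0+)=0$. There are a bounded $F$ and a constant $B$ satisfying (2), (G), and $(\mathrm M_q)$, $(\mathrm C_q)$ for all $q$, and there are integers $n_j\to\infty$, with the following property. Let $j$ be large and $R=1$. Suppose that either $N=n_j^2$ and $I=\mathbb H$, or $N\ge n_j^2$ and $I=\{e_n:n<n_j\}$. Then*
$$\mathbb E\|X_1-Y_1\|\ge\omega(\varepsilon)\,\varepsilon^{1/2-\delta},\qquad\mathbb E\sup_t\|X_t-Y_t\|\ge\omega(\varepsilon)\sqrt{\varepsilon\log(1/\varepsilon)}.$$

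*Proof.* Choose $2\le n_1<n_2<\dots$ with $\omega\le8^{-j}$ on $(0,2n_j^{-2}]$. Let $Be_{n_j}=2^{-j}e_{n_j}$, let $B$ vanish on the other $e_n$, and put
$$F(x)=\sum_{j\ge1}2^{-j}\min\{1,n_j^{2\delta}|\langle x,e_{n_j}\rangle|\}\,e_1.$$
Then $\|F(x)\|\le1$ and $\|F(x)-F(y)\|\le\|x-y\|_\delta$, which gives all the hypotheses. For large $j$ we have $\chi\equiv1$, and $n_j^{-2}\le\varepsilon\le2n_j^{-2}$.

For each $i$, the variables $\langle X_s,e_{n_i}\rangle$ and $\langle Y_{\underline s},e_{n_i}\rangle$ are centered Gaussians, and the second has the smaller variance. Also $e^{-(1-\underline s)}\le e^{-(1-s)}$. So every summand of $F$ contributes nonnegatively to $\mathbb E\langle X_1-Y_1,e_1\rangle$.

For $i=j$ the ratio of the variances is at most $2/(e^2-1)<\frac13$. For $s\ge\frac12$, the first variance is comparable to $4^{-j}n_j^{-2}$. The function $\sigma\mapsto\mathbb E\min\{1,\sigma|\mathcal N(0,1)|\}$ has derivative bounded below on $[0,1]$. Hence $\mathbb E\langle X_1-Y_1,e_1\rangle\gtrsim4^{-j}n_j^{2\delta-1}$.

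Next let $D_k$ be the $e_{n_j}$-coordinate of $X-Y$ at time $k/n_j^2$. The $n_j^2$ variables $D_{k+1}-e^{-1}D_k$ are independent centered Gaussians with a common variance $\gtrsim4^{-j}n_j^{-2}$. Thus $\mathbb E\max_k|D_k|\gtrsim2^{-j}n_j^{-1}\sqrt{\log n_j}$. ∎

### 6.3 A monotone cascade

The drift in Theorem 1.2 couples a chain of modes. When one mode is large, it switches off the damping of the next. The coupling is monotone because it comes from a saddle function, as in [18]. The passage from one scale to the next is reminiscent of dyadic fluid models and of [20].

Fix $\vartheta\in(\frac13,\gamma)$ and an integer $Q\ge2$ with $Q(3\vartheta-1)>\vartheta$. Put
$$\Lambda_k=4^{Q^k},\qquad a_k=\Lambda_k^{-\vartheta},\qquad\sigma_k=4^{-k}.$$
Let $u_k$ be the eigenvector with eigenvalue $-\Lambda_k$, and write $x_k=\langle x,u_k\rangle$ and $W^k=\langle W,u_k\rangle$. We use only $k\ge k_0$, where $k_0$ is so large that
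$$8\Lambda_{k+1}a_{k+1}^3\le\sigma_k^2a_k,\qquad\Lambda_ka_k^2\ge1,\tag{20}$$
and that $a_{k+1}/a_k$ and $a_k/\sigma_k$ lie below a sufficiently small absolute constant.

Let $\psi$ be the even function with $\psi(0)=0$ and $\psi'(y)=\min\{y,(4-y)^+\}$ for $y\ge0$. Then
$$0\le\psi\le4,\qquad|\psi''|\le1,\qquad y\psi'(y)\le\min\{4,2\psi(y)\}.$$
Define
$$\psi_k(y)=a_k^2\psi(y/a_k),\qquad r_k(v)=\frac2{a_k}\min\Big\{1,\frac{v^+}{a_{k+1}}\Big\},\qquad\phi_k(v)=\int_{v-a_k}^{v-a_k/2}r_k,$$
$$g_k(v,y)=\Lambda_{k+1}\Big[r_k(v-\tfrac{a_k}2)\,\psi_{k+1}(y)+r_k(v-a_k)\big(4a_{k+1}^2-\psi_{k+1}(y)\big)\Big],$$
$$F_k(x)=-g_k(x_k,x_{k+1})\,u_k+\Lambda_{k+1}\phi_k(x_k)\psi_{k+1}'(x_{k+1})\,u_{k+1}.$$
Note that $F_k(x)=0$ for $x_k\le a_k/2$, that $\phi_k=1$ on $[a_k+a_{k+1},\infty)$, and that
$$0\le g_k\le8\Lambda_{k+1}a_{k+1}^2/a_k\le\sigma_k^2/a_{k+1}.\tag{21}$$
Partition $\{k\ge k_0\}$ into consecutive finite *blocks* $\{i,\dots,m\}$, to be chosen later. Let $F$ be the sum of those $F_k$ for which $k$ and $k+1$ lie in the same block. Let $Bu_k=\sigma_ku_k$ for $k\ge k_0$, and let $B$ vanish on all other eigenvectors.

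**Lemma 6.2.** *The maps $M_k(x)=\Lambda_{k+1}x_{k+1}u_{k+1}-F_k(x)$ are monotone, and $\langle x,F_k(x)\rangle\le0$. For every choice of blocks, (2) holds with $\delta=0$, the conditions $(\mathrm M_q)$ and $(\mathrm C_q)$ hold for all $q$, and (1) has a solution with continuous paths in $H_\gamma$.*

*Proof.* The map $M_k$ is Lipschitz. The off-diagonal entries of its Jacobian are $\pm\Lambda_{k+1}\phi_k'\psi_{k+1}'$, with opposite signs. The diagonal entries $\partial_vg_k$ and $\Lambda_{k+1}(1-\phi_k\psi_{k+1}'')$ are nonnegative. So $M_k$ is monotone.

For $v\ge a_k/2$,
$$\phi_k(v)\le\min\{\tfrac{a_k}2,v-\tfrac{a_k}2\}\,r_k(v-\tfrac{a_k}2)\le\tfrac v2\,r_k(v-\tfrac{a_k}2).$$
Hence $vg_k(v,y)\ge2\Lambda_{k+1}\phi_k(v)\psi_{k+1}(y)$, which gives $\langle x,F_k(x)\rangle\le0$. Each eigenvalue occurs in at most one $M_k$, so $(\mathrm M_q)$ and $(\mathrm C_q)$ follow.

The Lipschitz constant of $F_k$ on $H$ is $\lesssim\Lambda_k^Q$, and $F_k$ vanishes where $\|x\|_\gamma\le\frac12\Lambda_k^{\gamma-\vartheta}$. This gives (2) with $c=Q/(\gamma-\vartheta)$.

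On each block, (1) is a finite-dimensional equation with Lipschitz drift and additive noise. The process $O_t=\int_0^te^{(t-s)A}B\,dW_s$ has continuous paths in $H_\gamma$. So, almost surely, $F_k(O_t)=0$ for all $t$ and all large $k$. By pathwise uniqueness, the solutions on all but finitely many blocks agree with $O$. Together they form the required solution. ∎

Fix a block $\{i,\dots,m\}$. For $i<k\le m$, let $\Sigma_k$ be the following system for $z=(z_k,\dots,z_m)$:
$$dz=-\mathcal M(z)\,dt+\sum_{j=k}^m\sigma_ju_j\,dW^j,\qquad\mathcal M(z)=\Lambda_k\big(z_k-\psi_k'(z_k)\big)u_k+\sum_{j=k}^{m-1}M_j(z).$$
The coordinates $k,\dots,m$ of $X$, or of a solution of $\Sigma_{k-1}$, solve $\Sigma_k$ as long as coordinate $k-1$ is at least $a_{k-1}+a_k$.

**Lemma 6.3.** *There are absolute constants $L\ge9$ and $\pi_0>0$ with the following property. Put $T_k=8000(L+1)^2a_k^2/\sigma_k^2$, and start $\Sigma_k$ at a point of norm at most $La_k$. Then, with probability at least $\pi_0^{m-k+1}$, we have $z_m\ge a_m/2$ throughout some subinterval of $[0,T_k]$ of length $a_m^2$.*

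*Proof.* We use downward induction on $k$. Write $a=a_k$, $d=a_{k+1}$ and $y=(z_{k+1},\dots,z_m)$, with $y=0$ if $k=m$. Since $\langle z,F_j(z)\rangle\le0$,
$$\langle y,\mathcal M(z)\rangle\ge\Lambda_{k+1}(\|y\|^2-4d^2).$$
Itô's formula and (20) therefore give
$$\mathbb E\|y_t\|^2\le\max\{\|y_0\|^2,5d^2\}.\tag{22}$$
The map $\mathcal M$ is monotone and vanishes at $z^*=au_k$. By (21), $(z_k-a)g_k\ge-4\Lambda_{k+1}d^2$. Hence
$$\Gamma:=\langle z-z^*,\mathcal M(z)\rangle\ge\max\{0,\Lambda_{k+1}(\|y\|^2-8d^2)\}.$$

*Step 1: approaching $z^*$.* Let $\rho=\|z-z^*\|$. On $\{\rho\ge9d\}$, the drift of $\rho^{1/2}$ is at most
$$\frac14\rho^{-3/2}\Big(\frac{16}{15}\sigma_k^2-2\Gamma-\frac32\sigma_k^2\frac{(z_k-a)^2}{\rho^2}\Big)\le-\frac1{15}\sigma_k^2\rho^{-3/2}.$$
Indeed, $\Gamma\ge1$ if $\|y\|\ge3d$, and $(z_k-a)^2\ge\frac89\rho^2$ otherwise.

Initially $\rho\le\rho_0:=(L+1)a$. Stop when $\rho\notin(9d,16\rho_0)$. By optional stopping, the upper exit has probability at most $\frac14$, and the mean exit time is at most $960\rho_0^2/\sigma_k^2$. So with probability at least $\frac12$ we reach $\rho\le9d$ by time $T_k/2$. We restart at that time.

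If $k=m$, the drift vanishes while $|z_m|\le2a$. With an absolute probability $p_3>0$, the process $W^m$ moves by at most $a/4$ during the next $a^2$ units of time. This proves the claim for $k=m$ whenever $\pi_0\le p_3/2$. Now let $k<m$.

*Step 2: switching off the next damping.* Put $v=(z_k-a)/d$, and measure time in units of $d^2/\sigma_k^2$. While $|v|\le a/d$, the process $v$ is a standard Brownian motion $w$ plus a drift in $[-1,0]$, by (21). It starts in $[-9,9]$.

Let $2p_1$ be the probability of the event $\{w_1\ge12,\ \sup_{s\le1}|w_s|\le13\}$, and set $L=9/\sqrt{p_1}$. On this event $v_1\in[2,22]$. By (22), $\|y\|>Ld$ at this time with probability at most $p_1$. So with probability at least $p_1$ we have both $v_1\in[2,22]$ and $\|y\|\le Ld$.

*Step 3: keeping it switched off.* In the new units, $T_{k+1}$ is an absolute constant $L'$. The event $\{\sup_{s\le L'}|w_{1+s}-w_1-s|\le1\}$ has an absolute probability $p_2>0$. On it, $1\le v\le23+L'$ during $[1,1+L']$. There $y$ agrees with the solution of $\Sigma_{k+1}$ driven by $W^{k+1},\dots,W^m$. Given the past, that solution is independent of the event.

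The three steps take time at most $T_k$. The induction closes with $\pi_0=\frac12\min\{p_1p_2,p_3\}$. ∎

*Proof of Theorem 1.2.* We choose the blocks successively. Suppose that the next block starts at $i$.

By (21), $\langle X_t,u_i\rangle\ge\langle O_t,u_i\rangle-\sigma_i^2/(a_{i+1}\Lambda_i)$. So there is an event $E_i$ of positive probability on which $\langle X_t,u_i\rangle\ge2a_i$ for all $t\in[\frac12,1]$. It depends only on $W^i$, and not on the endpoint $m$ of the block.

The proof of (22) applies to the coordinates $i+1,\dots,m$ of $X$, conditionally on $W^i$. At time $\frac12$, their norm is therefore at most $La_{i+1}$ with conditional probability at least $\frac12$. Since $T_{i+1}\le\frac12$, Lemma 6.3 gives
$$\int_0^1\mathbb P\big(\langle X_t,u_m\rangle\ge a_m/2\big)\,dt\ge\tfrac12\,\mathbb P(E_i)\,\pi_0^{m-i}a_m^2.$$
The numbers $a_m$ decay doubly exponentially. We can thus choose $m>i$ so that the right side is at least $a_m^{2+\iota}$.

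For such an endpoint $m$, take $N=\lfloor(\Lambda_ma_m/8)^{1/\theta}\rfloor$ and arbitrary $I,R$. The drift integral in $\langle Y_t,u_m\rangle$ is at most $N^\theta/\Lambda_m\le a_m/8$. The stochastic integral has quadratic variation at most $1/(2\Lambda_m)$. Hence
$$\mathbb P\big(\langle Y_t,u_m\rangle\ge a_m/4\big)\le\exp\big(-\Lambda_m^{1-2\vartheta}/64\big)\le\tfrac12a_m^{2+\iota}$$
for large $m$. It follows that
$$\sup_t\|X_t-Y_t\|_{L^p}\gtrsim a_m^{1+(2+\iota)/p}\gtrsim N^{-\frac{\theta\vartheta}{1-\vartheta}\left(1+\frac{2+\iota}p\right)}.$$
For $\vartheta$ close to $\frac13$, we have $\frac{\theta\vartheta}{1-\vartheta}(1+\frac{2+\iota}p)<\theta(\frac12+\frac1p)+\iota$ for all $\theta\le\frac12$ and $p\ge2$. ∎

## 7 Stochastic Allen–Cahn equations

We close with an application of Theorem 5.2. Let $d\le3$, $H=L^2((0,1)^d)$ and $U=\ell^2$. Let $A$ be the Dirichlet Laplacian and let $\xi\in H_{1/2}$ be deterministic. Consider
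$$dX=\big(\Delta X+X-|X|^{m-1}X\big)\,dt+\sum_kg(X)\,\varphi_k\,dW^k.$$
Here $m>1$, with $m\le3$ if $d=3$. The function $g$ is locally Lipschitz, with $|g'(z)|\lesssim(1+|z|)^l$ and $0\le2l<m-1$. The $\varphi_k$ are merely measurable, with $\sum_k\varphi_k^2\in L^\infty$. Condition (G) fails for $m>2$, because the first Fourier coefficient of $F(v)$ is then unbounded on $\{v\in H_1:\|v\|\le1\}$.

Hölder's and Sobolev's inequalities give (2) with $\gamma=\mu=\frac12$. For the drift one uses $L^{6/5}\subset H_{-1/2}$. We may take

- $\delta=0$ if $l=0$ or $d=1$;
- any $\delta\in(0,\frac12)$ if $d=2$;
- $\delta=l/4$ if $d=3$.

Since $-m|z|^{m-1}+q|g'(z)|^2$ is bounded above for every $q$, all $(\mathrm M_q)$ and $(\mathrm C_q)$ hold. The function $\mathcal E(v)=\frac12\|v\|_{1/2}^2+\frac1{m+1}\int|v|^{m+1}$ is an energy, and (B2) holds because $2l+2<m+1$.

It remains to check that a solution exists. For $\zeta<\frac12$ close to $\frac12$, the maps $F\colon H_\zeta\to L^{3/2}\subset H_{-1/4}$ and $B\colon H_\zeta\to\mathrm{HS}(U,H)$ are Lipschitz on bounded sets and grow polynomially. The contraction principle gives a maximal local mild solution with continuous paths in $H_\zeta$. Let $\tau_n$ be its exit time from the ball of radius $n$, capped at $T$. The argument for (18) shows that on $[0,\tau_n]$ it is a solution in the sense of Section 1.2. Proposition 3.2 and the argument for (17) bound $\mathbb E\sup_{t\le\tau_n}\|X_t\|_\zeta$ uniformly in $n$. The solution is therefore global.

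Let $I$ consist of the sine modes with all indices at most $n$, and let $R$ keep the first $J$ Brownian motions. Apply Theorem 5.2 with $\nu=0$, $\eta=\zeta$ and $\kappa=l+1$. For every $p<\infty$,
$$\sup_{t\le T}\|X_t-Y_t\|_{L^p}\lesssim N^{\delta-1/2}+n^{2\delta-1}+\Big\|\sum_{k>J}\varphi_k^2\Big\|_{L^\infty}^{1/2},$$
and the pathwise uniform bound (5) holds as well. For the cubic equation in dimension $d\le3$ with Lipschitz $g$, this is order $\frac12$ in time and order $1$ in space.

## References

1. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
2. V. Barbu, M. Röckner, Stochastic variational inequalities and applications to the total variation flow perturbed by linear multiplicative noise, arXiv:1209.0351.
3. S. Becker, B. Gess, A. Jentzen, P. E. Kloeden, Strong convergence rates for explicit space-time discrete numerical approximations of stochastic Allen–Cahn equations, arXiv:1711.02423.
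4. H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
5. J. Cai, Z. Liu, Uniform-in-time strong error estimates of tamed-FEM to superlinear SPDEs driven by multiplicative noise, arXiv:2606.09173.
6. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, Cambridge University Press, 1992.
7. M. Hairer, M. Hutzenthaler, A. Jentzen, Loss of regularity for Kolmogorov equations, arXiv:1209.6035. (An earlier example of slow convergence with additive noise, in finite dimensions and without monotonicity.)
8. D. J. Higham, X. Mao, A. M. Stuart, Strong convergence of Euler-type methods for nonlinear stochastic differential equations, *SIAM J. Numer. Anal.* 40 (2002).
9. M. Hutzenthaler, A. Jentzen, On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with non-globally monotone coefficients, arXiv:1401.0295.
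10. M. Hutzenthaler, A. Jentzen, P. E. Kloeden, Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients, *Proc. R. Soc. A* 467 (2011).
11. M. Hutzenthaler, A. Jentzen, P. E. Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, *Ann. Appl. Probab.* 22 (2012).
12. A. Jentzen, P. Pušnik, Strong convergence rates for an explicit numerical approximation method for stochastic evolution equations with non-globally Lipschitz continuous nonlinearities, arXiv:1504.03523.
13. K. Klioba, Strong convergence rates of tamed exponential Euler schemes for superlinear hyperbolic SPDEs, arXiv:2609.08872.
14. W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.
15. Z. Liu, Well-posedness, regularity, and strong approximations of superlinear stochastic reaction-diffusion equation, arXiv:2609.16979.
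16. Z. Liu, Z. Qiao, Strong approximation of monotone stochastic partial differential equations driven by multiplicative noise, arXiv:1811.05392.
17. Z. Liu, J. Shen, Numerical ergodicity and optimal strong error estimates for a class of novel tamed schemes to superlinear SPDEs, arXiv:2502.19117.
18. R. T. Rockafellar, Monotone operators associated with saddle-functions and minimax problems, *Proc. Sympos. Pure Math.* 18 (1970).
19. S. Sabanis, Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients, *Ann. Appl. Probab.* 26 (2016).
20. T. Tao, Finite time blowup for an averaged three-dimensional Navier–Stokes equation, *J. Amer. Math. Soc.* 29 (2016).
21. X. Wang, An efficient explicit full-discrete scheme for strong approximation of stochastic Allen–Cahn equation, *Stochastic Process. Appl.* 130 (2020).
22. M. Zakai, Some moment inequalities for stochastic integrals and for solutions of stochastic differential equations, *Israel J. Math.* 5 (1967).
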